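\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\lra}{\longrightarrow}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{An elementary proof of Goncharov's theorem on the Galois symmetries of
$\pi_1^{(l)}(\mathbb P^1-\{0,1,\infty\})$ in depths two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{An outline}

The action of ${\rm Gal}(\overline\Q/\Q)$ on the pro-$l$ fundamental group of
$\mathbb P^1-\{0,1,\infty\}$ gives rise to a Lie algebra $\G=\bigoplus\G_{w,m}$,
graded by the weight $w$ and the depth $m$. Goncharov [G2] determined it up to
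depth three. In this range it is the \emph{dihedral Lie algebra}, a space of
polynomials cut out by two families of shuffle relations. Its dimensions are
given by closed formulas, and the sequence
\begin{equation}\label{seq}
0\lra\Lambda^3\G_1\lra\G_2\otimes\G_1\lra\G_3\lra0
\end{equation}
is exact, where $\G_m$ is the depth $m$ part. Our aim is to show that

\medskip
\emph{once the classical facts about the generators of the Galois action are
granted, this theorem needs only polynomials in three variables and Fourier
series in two.}
\medskip

The original proof passes through $GL_3(\Z)$. It compares (\ref{seq}) with the
Voronoi complex of a five dimensional symmetric space [G1], and then computes
$H^*(GL_3(\Z),S^{w-3}V_3)$. That computation uses the Borel--Serre
compactification, Kostant's theorem, the Eichler--Shimura isomorphism,
Poincar\'e duality, and a vanishing theorem for unitary representations of
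$SL_3(\R)$. None of these tools appears in our proof of (\ref{seq}).

The closest later work is that of K.~Ihara and Ochiai [IO]. They found the
reflection groups behind the depth three shuffle relations, and related the
dimension of the space of solutions to invariant theory. Our count in
section~4 follows their idea, and we claim no novelty for it. Depth two is
also well understood by elementary means; see [Ih3], [IKZ], [Br1]. A dimension
count does not give the exactness of (\ref{seq}), however, nor the equality of
the Galois and dihedral Lie algebras. Later papers such as [Br2] and [MT] quote
Goncharov for these facts, and we know of no proof other than his.

Here is the argument.

i) The Galois Lie algebra is generated by $\G_1$ up to depth three. This is
Goncharov's parity argument, slightly shortened. It reduces everything to the
exactness of (\ref{seq}) for the dihedral Lie algebra.

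ii) That sequence has Euler characteristic zero, by the dimension count.

iii) Its last map is surjective. A linear functional which kills all
commutators defines an affine action of the $(2,3,6)$ triangle group. This
action has a fixed point, and the fixed point expresses the functional through
the shuffle relations.

iv) Its first map is injective. An element of the kernel satisfies a three term
relation in each pair of its variables. The contraction principle turns it into
a Lipschitz function on the torus which satisfies the same relation. Such a
function vanishes by Parseval's identity.

Steps iii) and iv) are the new ones. Step iii) was suggested by the familiar
method of studying $H^1$ of $SL_3(\Z)$ through stabilizers of vectors. Step iv)
is a three variable analog of the passage from a period polynomial to a
periodic function, the Dedekind symbol, by Euclid's algorithm; see [F].

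Steps ii) and iii) also work for functions on $\F_p$. This recovers the
description in [G2] of the diagonal Lie algebra of prime level, and corrects
one dimension formula there.

\section{Formulations of the main results}

Statements in [G2] are numbered as in its arXiv version.

\medskip
{\bf 1. The Galois Lie algebra.} Fix a prime $l$. Consider the pronilpotent Lie
algebra over $\Q_l$ attached to $\pi_1^{(l)}(\mathbb P^1-\{0,1,\infty\})$, based
at the standard tangent vector at $0$. (In [G2] the base vector is at $\infty$.
The map $z\mapsto1/z$ identifies the two situations, filtrations included.)
Take the Lie algebra of the image of
${\rm Gal}(\overline\Q/\Q(\zeta_{l^\infty}))$ in its automorphism group. Let
$\g$ be the associated graded of this Lie algebra for the weight filtration,
which is induced by the lower central series.

Then $\g$ acts on the free Lie algebra generated by the loops $Y$ and $X$
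around $0$ and $1$. An element of weight $w$ is a derivation
\[
\partial_\psi:\quad Y\mapsto0,\qquad X\mapsto[X,\psi],
\]
where $\psi=\psi(Y,X)$ is a Lie polynomial of degree $w$. We say that $\psi$ and
$\partial_\psi$ have \emph{depth $\geq m$} if every monomial of $\psi$ contains
$X$ at least $m$ times. The associated graded of $\g$ for the depth is
$\G=\bigoplus\G_m$. The weight $w$ part $\G_{w,m}$ of $\G_m$ is the space
${\rm Gr}\,\G^{(l)}_{-w,-m}$ of [G2].

\medskip
{\bf 2. The dihedral Lie algebra.} Let $E_m$ be the space of polynomials over
$\Q$ in $t_0,\dots,t_m$ which are invariant under simultaneous translation of
the variables. Indices are taken modulo $m+1$. We write $h\in E_m$ in two ways:
\[
h(t_0:\dots:t_m)=h\langle u_0,\dots,u_m\rangle,\qquad
u_i=t_i-t_{i-1},\qquad \sum u_i=0 .
\]
The \emph{double shuffle relations} are
\begin{equation}\label{sh}
\sum_\pi h(t_0:t_{\pi(1)}:\dots:t_{\pi(m)})=0,\qquad
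\sum_\pi h\langle u_0,u_{\pi(1)},\dots,u_{\pi(m)}\rangle=0 ,
\end{equation}
where $0<k<m$ and the word $\pi(1)\dots\pi(m)$ runs over the shuffles of
$1\dots k$ with $k+1\dots m$. Let $D_m$ be the space of even solutions without
constant term. A solution of degree $d$ has weight $d+m$. Thus $D_1$ consists of
the even polynomials $\varphi(t_1-t_0)$ with $\varphi(0)=0$.

Define $h\mapsto\psi_h$ by
\[
t_0^{n_0}t_1^{n_1}\cdots t_m^{n_m}\ \longmapsto\ Y^{n_0}XY^{n_1}\cdots XY^{n_m},
\]
and let $\xi(h)$ be the derivation $\partial_{\psi_h}$ of
$\Q\langle Y,X\rangle$. Up to sign this is the map $\xi$ of [G2]. It is
injective on $D_m$, because the centralizer of $X$ is $\Q[X]$.

\begin{theorem}[Goncharov]\label{main}
a) For $m=1,2,3$ one has $\G_m=\xi(D_m)\otimes\Q_l$.

b) The commutator $\Lambda^2\G_1\to\G_2$ is surjective. The sequence
(\ref{seq}), which is the depth three part of the standard chain complex of
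$\G$, is exact.

c) If $w+m$ is odd then $\G_{w,m}=0$. Further, $\G_{3,3}=0$, and
\[
\dim\G_{w,2}=\Bigl[\frac{w-2}6\Bigr]\quad(w\geq2\text{ even}),\qquad
\dim\G_{w,3}=\Bigl[\frac{(w-3)^2-1}{48}\Bigr]\quad(w\geq5\text{ odd}).
\]
\end{theorem}

{\bf Remark.} Theorem 2.6a) of [G2] says that the dual of (\ref{seq}) computes
the groups $H^i_{\rm cusp}(GL_3(\Z),S^{w-3}V_3)$, $i=1,2,3$. These groups are
zero, by [BW, II.6.12] for $w>3$ and by [So1] for $w=3$. So that assertion is
another way to state b). We do not use this vanishing anywhere else.

\medskip
{\bf 3. The modular complexes.} Let $L_m$ be a lattice of rank $m$. An
\emph{extended basis} is a tuple $v_0,\dots,v_m$ with sum zero such that
$v_1,\dots,v_m$ is a basis. The group $M^1(L_m)$ has a generator
$\langle v_0,\dots,v_m\rangle=[v_1,\dots,v_m]$ for each extended basis. The
relations are $[v]=[-v]$ for $m=1$, and (\ref{sh}), with $v_i$ in place of $u_i$,
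for $m>1$. The group $M^k_{(m)}$ is the sum, over the unordered decompositions
of $L_m$ into $k$ nonzero summands, of the tensor products of their groups $M^1$,
the factors being anticommuting. The differential is given by the Leibniz rule
and
\begin{equation}\label{mod}
\langle v_0,\dots,v_m\rangle\ \longmapsto\
-\,{\rm Cycle}\sum_{k=1}^{m-1}[v_1,\dots,v_k]\wedge[v_{k+1},\dots,v_m].
\end{equation}
Here and below Cycle is the sum over the cyclic shifts of the indices. For
$m=2$ one gets the chain complex of the modular triangulation of the hyperbolic
plane. Let $V_m$ be the standard representation of $GL_m$. Let $\widehat\G$ be
the sum of $\G$ and a central line of weight and depth one.

\begin{corollary}\label{cor}
For $m=2,3$ the weight $w$, depth $m$ part of the standard cochain complex of
$\widehat\G$ is canonically isomorphic to
$(M^*_{(m)}\otimes_{GL_m(\Z)}S^{w-m}V_m)\otimes\Q_l$.
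\end{corollary}

Together these statements give Theorems 2.2, 2.4, 2.6 and 2.10 of [G2], and its
Conjecture 1.2 up to depth three.

\medskip
{\bf 4. The diagonal Lie algebra of prime level.} Let $p\geq5$ be a prime.
Define $D_m(\mu_p)$ in the same way as $D_m$, using $\Q$-valued functions of
variables $t_i\in\F_p$ which vanish at the origin. Let $\G_{w,m}(\mu_p)$ be the
analog of $\G_{w,m}$ for $\mathbb G_m-\mu_p$. Here there is a generator $X_t$ for
each $t\in\F_p\simeq\mu_p$, and the depth counts all of them.

\begin{theorem}\label{level}
a) The spaces $D_2(\mu_p)$ and $D_3(\mu_p)$ are spanned by commutators of
elements of $D_1(\mu_p)$, and
\[
\dim D_2(\mu_p)=\frac{(p-1)(p-5)}{12},\qquad
\dim D_3(\mu_p)=\frac{(p-3)(p^2-25)}{48}.
\]

b) After tensoring with $\Q_l$, the first space is $\G_{2,2}(\mu_p)$, and the
second is the subspace of $\G_{3,3}(\mu_p)$ spanned by triple commutators.

c) For $m=2,3$ the depth $m$ part of the cochain complex of $D(\mu_p)$, with a
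central line of depth one added, is $M^*_{(m)}\otimes_{\Gamma_1(m;p)}\Q$. Here
$\Gamma_1(m;p)\subset GL_m(\Z)$ is the stabilizer of a nonzero vector modulo $p$.
\end{theorem}

{\bf Remark.} Corollary 2.16 of [G2] has $(p-5)(p^2-2p-11)/48$ for the second
dimension. This is smaller than our value by $(p-1)(p-5)/12$, a term which comes
there from cusp forms of weight three. The orbit count in s.~7.3 shows that this
term should be absent.

\medskip
{\bf 5. The structure of the paper.} Sections 3--6 carry out steps i)--iv) of
the outline, in that order. Section 7 puts them together. Theorem \ref{level}
is not needed for Theorem \ref{main}.

\section{The setup}

{\bf 1. Two facts about the Galois action.} The proof of Theorem \ref{main}
uses the following results, and nothing else, about Galois groups.

\medskip
(A) \emph{The Lie algebra $\g$ is generated by elements
$\sigma_3,\sigma_5,\dots$ of weights $3,5,\dots$. The polynomial $\psi$ of
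$\sigma_{2n+1}$ is $({\rm ad}\,Y)^{2n}X$ modulo depth $\geq2$.}

\medskip
The generation is proved in [HM]. The depth one term is given by Soul\'e's
character [Ih1], [D], which is nonzero [So2]. The same input is used in [G2].

\medskip
(B) \emph{If $\partial_\psi\in\g$ and $X+Y+Z=0$, then}
\[
[X,\psi(Y,X)]+[Z,\psi(Y,Z)]=0,\qquad \psi(Y,X)=\psi(Z,X)+\psi(Y,Z).
\]

These identities express the symmetry of the three punctures. The second
combines the two-cycle and three-cycle relations; see [Ih2], [Dr].

\medskip
{\bf 2. Reduction to commutators.}

\begin{proposition}\label{galois}
One has $\G_{w,m}=0$ if $w+m$ is odd, and
\[
\G_1=\xi(D_1)\otimes\Q_l,\qquad \G_2=[\G_1,\G_1],\qquad \G_3=[\G_2,\G_1].
\]
\end{proposition}

{\bf Proof.} Let $\partial_\psi\in\g$ be nonzero, of weight $w$ and depth
$\geq m$. By (A), $w\geq3$. By (B), $[Z,\psi(Y,Z)]$ has depth $\geq m+1$. Now
$Z=-Y-X$, and ${\rm ad}\,Y$ is injective on Lie polynomials of degree $>1$. So
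$\psi(Y,Z)$ has depth $\geq m+1$. The second identity then gives
$\psi(Y,X)\equiv\psi(-Y,X)$ modulo depth $\geq m+1$. Hence the depth $m$ part of
$\psi$ vanishes if $w-m$ is odd.

The assertion about $\G_1$ follows from (A), since $({\rm ad}\,Y)^{2n}X$
corresponds to $(t_0-t_1)^{2n}$. Let $m=2$ or $3$, and let $w-m$ be even. Write
$\partial_\psi$ as a combination of Lie monomials in the generators. A monomial
of length $k$ has depth $\geq k$, and its weight has the parity of $k$. So only
lengths $k\equiv m\pmod 2$ occur. Length one does not occur, since $\psi$ has no
term of depth one. Thus modulo depth $\geq m+1$ only monomials of length $m$
remain. \qed

\section{The dihedral Lie algebra in depths two and three}

{\bf 1. Symmetries.} Three finite groups of substitutions act on $E_3$. Each of
them contains the total sign change $-1$. The group $W$ is generated by $-1$ and
the permutations of the $t_i$. The group $W'$ is generated by $-1$ and the
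permutations of the $u_i$. The group $K\subset W\cap W'$ is generated by $-1$
and the dihedral permutations of the $t_i$, or equivalently of the $u_i$. Their
orders are $48$, $48$ and $16$.

\begin{lemma}\label{sym}
The space $D_2$ consists of the even polynomials which are alternating in the
$t_i$, or equivalently in the $u_i$. The space $D_3$ is the kernel of the
averaging map
\begin{equation}\label{av}
E_3^K\lra E_3^W\oplus E_3^{W'}.
\end{equation}
\end{lemma}

{\bf Proof.} By (\ref{sh}), each of the reversals $t_i\mapsto t_{-i}$ and
$u_i\mapsto u_{-i}$ multiplies $h$ by $(-1)^{m+1}$. For $m=2$ this is exactly
what (\ref{sh}) says. For $m=3$ it is the difference of the relations for $k=1$
and $k=2$. The first reversal is $u_i\mapsto-u_{1-i}$, so modulo $-1$ the two
generate the dihedral group. This settles $m=2$, and shows that
$D_3\subset E_3^K$. The three terms of a shuffle relation for $m=3$ represent the
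three unoriented cyclic orders on four letters. So on $E_3^K$ the two families
(\ref{sh}) say that the averages over $W$ and $W'$ vanish. \qed

{\bf 2. The brackets.} One has $[\partial_\psi,\partial_{\psi'}]=\partial_{\psi''}$,
where $\psi''=\partial_\psi\psi'-\partial_{\psi'}\psi+[\psi,\psi']$. Denote by
$\{\,,\}$ the corresponding operation on polynomials. Let $\varphi,\chi$ be even
polynomials in one variable, and let $g\in D_2$. Write
$\varphi_{ij}=\varphi(t_j-t_i)$ and $g_{ijk}=g(t_i:t_j:t_k)$. The Leibniz rule
gives
\begin{align*}
\{\varphi,\chi\}&=\chi_{02}(\varphi_{12}-\varphi_{01})
 -\varphi_{02}(\chi_{12}-\chi_{01})+\varphi_{01}\chi_{12}-\chi_{01}\varphi_{12},\\
\{g,\varphi\}&=\varphi_{03}(g_{123}-g_{012})-g_{023}(\varphi_{12}-\varphi_{01})
 -g_{013}(\varphi_{23}-\varphi_{12})\\
 &\qquad+g_{012}\varphi_{23}-\varphi_{01}g_{123}.
\end{align*}
Collecting terms we get
\begin{equation}\label{br}
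\{\varphi,\chi\}={\rm Cycle}\,(\varphi_{01}\chi_{12}-\chi_{01}\varphi_{12}),\qquad
\{g,\varphi\}={\rm Cycle}\;g_{012}(\varphi_{23}-\varphi_{03}).
\end{equation}
Both brackets vanish when $\varphi$ is constant.

The first bracket is the alternating sum of $\varphi(u_1)\chi(u_2)$ over the
permutations of the $u_i$. So it lies in $D_2$. The second is $8$ times the
$K$-average of $g_{012}\varphi_{23}$. This product changes sign under
$t_0\leftrightarrow t_1$. It also changes sign under $u_1\leftrightarrow u_2$,
since it equals $g\langle-u_1-u_2,u_1,u_2\rangle\varphi(u_3)$. So its averages
over $W$ and $W'$ vanish, and $\{g,\varphi\}\in D_3$.

The Jacobi identity for derivations now gives a complex
\begin{equation}\label{cx}
0\lra\Lambda^3D_1\stackrel{\delta}{\lra}D_2\otimes D_1
\stackrel{\{\,,\}}{\lra}D_3\lra0,
\end{equation}
where $\delta(\varphi_1\wedge\varphi_2\wedge\varphi_3)$ is the cyclic sum of
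$\{\varphi_1,\varphi_2\}\otimes\varphi_3$. Using determinants, identify
$\Lambda^3D_1$ with the space of alternating polynomials $f(x,y,z)$ which are
even in each variable and vanish at $z=0$. By (\ref{br}),
\begin{equation}\label{delta}
\delta f(a,b,c;z)=f(a,b,z)+f(b,c,z)+f(c,a,z),\qquad a+b+c=0 .
\end{equation}

\medskip
{\bf 3. Functionals and the triangle group.} Fix an even $d$. A linear
functional $\lambda$ on the degree $d$ part of $E_m$ is the same thing as a
homogeneous polynomial of degree $d$,
\begin{equation}\label{gen}
H(x_0,\dots,x_m)=\lambda\bigl((x_0t_0+\dots+x_mt_m)^d\bigr),
\end{equation}
on the hyperplane $\sum x_i=0$. Put $x_i=s_i-s_{i+1}$, so that
$\sum x_it_i=\sum s_iu_i$. For $m=3$ it follows that $\lambda$ is $W$-invariant if
and only if $H$ is symmetric in the $x_i$. It is $W'$-invariant if and only if
$H$ is symmetric in the $s_i$.

Consider the following three involutions, which fix $x_0$:
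\[
\rho:\ x_1\leftrightarrow x_3,\qquad \alpha:\ x_1\leftrightarrow x_2,\qquad
\beta:\ (x_1,x_2,x_3)\mapsto(x_1+x_2,\,-x_2,\,x_3+x_2).
\]
In the variables $s_i$, the involution $\beta$ is $s_2\leftrightarrow s_3$, and
$-\rho$ is the product of $s_0\leftrightarrow s_1$ and $s_2\leftrightarrow s_3$.

Let $\Pi$ be the plane $x_0=1$, with the metric $dx_1^2+dx_2^2+dx_3^2$. Our
involutions act on $\Pi$ as the reflections in the lines $x_1=x_3$, $x_1=x_2$ and
$x_2=0$. These lines bound a triangle with angles $\pi/2,\pi/3,\pi/6$. So the
group $\Gamma$ which they generate has the defining relations
\begin{equation}\label{cox}
\rho^2=\alpha^2=\beta^2=(\rho\beta)^2=(\rho\alpha)^3=(\beta\alpha)^6=1,
\end{equation}
and contains a lattice of translations $\Z^2$ with finite index.

\medskip
{\bf 4. The dimensions.} In the Poincar\'e series below, polynomials of degree
$2k$ are counted by $q^k$. Put $R=(1-q)(1-q^2)(1-q^3)$.

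\begin{proposition}\label{dim}
The Poincar\'e series of $D_2$ and $D_3$ are
\[
\frac{q^3}{(1-q)(1-q^3)}\qquad\text{and}\qquad
\frac1{(1-q)^2(1-q^2)}-\frac2R+1=\frac{q^4+q^5-q^6}R .
\]
The complex (\ref{cx}) has Euler characteristic zero in every weight.
\end{proposition}

{\bf Proof.} Let $e_2,e_3$ be the elementary symmetric functions of
$u_0,u_1,u_2$. By Lemma \ref{sym},
\[
D_2=(u_0-u_1)(u_1-u_2)(u_2-u_0)\,e_3\cdot\Q[e_2,e_3^2].
\]
This gives the first series.

In the coordinates
\begin{equation}\label{coord}
t_0+t_1-t_2-t_3,\qquad t_0-t_1-t_2+t_3,\qquad t_0-t_1+t_2-t_3
\end{equation}
the group $W$ consists of all signed permutations. Its subgroup $K$ consists of
those which preserve the last coordinate up to sign. The same holds for $W'$,
with $u_i$ in place of $t_i$. So $E_3^W$ and $E_3^{W'}$ have the series $1/R$,
and $E_3^K$ has the series $1/(1-q)^2(1-q^2)$.

The dual of the cokernel of (\ref{av}) is the space of functionals invariant
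under both $W$ and $W'$. The polynomial $H$ of such a functional is invariant
under $\Gamma$, and hence constant on $\Pi$. So it is a multiple of $x_0^d$.
Being symmetric, it vanishes unless $d=0$. Thus the cokernel has the series $1$,
which gives the second formula.

Finally, $D_1$ has the series $q/(1-q)$. So $D_2\otimes D_1$ has the series
$(q^4+q^5)/R$, and $\Lambda^3D_1$ has the series $q^6/R$. \qed

\section{Surjectivity of the commutator maps}

\begin{proposition}\label{surj}
One has $D_2=\{D_1,D_1\}$ and $D_3=\{D_2,D_1\}$.
\end{proposition}

In each case we take a functional $\lambda$ on the degree $d$ part of $D_m$ which
kills the brackets, and show that it is zero.

\medskip
{\bf 1. The depth two case.} Extend $\lambda$ to an alternating functional on the
degree $d$ part of $E_2$. By (\ref{br}) it kills $\varphi(u_1)\chi(u_2)$ for all
even $\varphi$ and $\chi$, constants included. Regard $H$ as a polynomial in
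$x_0,x_2$. Since $\sum x_it_i=x_2u_2-x_0u_1$ and $d$ is even, $H$ is odd in
$x_2$. Being alternating, it also changes sign under $x_2\mapsto-x_0-x_2$. So it
is invariant under $x_2\mapsto x_2+x_0$, and hence independent of $x_2$. Thus
$H=0$.

\medskip
{\bf 2. The depth three case: a fixed point.} Extend $\lambda$ to a $K$-invariant
functional on the degree $d$ part of $E_3$. Then $H$ is invariant under the
dihedral permutations of the $x_i$. By Lemma \ref{sym} and s.~4.3 it is enough
to show that

\medskip
\emph{$H$ is the sum of a polynomial symmetric in the $x_i$ and a polynomial
symmetric in the $s_i$.}
\medskip

By s.~4.2, $\lambda$ kills $g_{012}\varphi_{23}$ for every $g\in D_2$ and every
even $\varphi$, constants included. Let $a+b+c=0$, and let Alt denote the
alternating sum over the permutations of $a,b,c$. By the binomial formula,
\[
{\rm Alt}\,\sum_\pm\bigl(\pm(at_0+bt_1+ct_2)+v(t_3-t_2)\bigr)^d
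\]
is a sum of such products. Applying $\lambda$ and the cyclic symmetry we get
\[
{\rm Alt}\,\bigl(H(v,a,b,c-v)+H(v,-a,-b,-c-v)\bigr)=0 .
\]
Use $(a,b,c)=(x_1,x_2,x_3+x_0)$ and $v=x_0$ as coordinates. Then $\alpha$ is
$a\leftrightarrow b$, and $\beta$ is $(a,b,c)\mapsto(-c,-b,-a)$. They generate
the group $\{\pm1\}\times S_3$ of order $12$, and the last identity becomes
\begin{equation}\label{hex}
\sum_{k=0}^5(\beta\alpha)^k(1-\beta)H=0 .
\end{equation}

Let $\rho$ and $\alpha$ act on the polynomial functions on $\Pi$ as usual. Let
$\beta$ act by the affine map
\[
F\longmapsto H+\beta(F-H).
\]
This map is an involution. It commutes with $\rho$, since $\rho H=H$. The sixth
power of its composition with $\alpha$ is the translation by the left side of
(\ref{hex}), which is zero. So the relations (\ref{cox}) hold, and we have an
affine action of $\Gamma$.

This action has a fixed point. Indeed, two generators $\tau_1,\tau_2$ of the
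translation lattice act by $F\mapsto\tau_iF+c_i$. As they commute,
$(1-\tau_2)c_1=(1-\tau_1)c_2$. Hence the difference equations $(1-\tau_i)F=c_i$
have a common polynomial solution, obtained by summing in one direction and then
in the other. The $\Gamma$-orbit of this solution is finite, and its barycenter
$A$ is fixed by $\Gamma$.

Extend $A$ from $\Pi$ to a homogeneous function of degree $d$. It is an even
polynomial in the $x_i$ and $x_0^{-1}$, symmetric in $x_1,x_2,x_3$. The function
$B=H-A$ is invariant under $\beta$, $\rho$ and $-1$. So it is symmetric in
$s_0,s_1$, and also in $s_2,s_3$. Write $A_i$ for $A$ with the $x$'s permuted so
that $x_i$ comes first. Write $B_{ij}$ for $B$ with the $s$'s permuted so that
$s_i,s_j$ come first. The cyclic symmetry of $H$ gives
\begin{equation}\label{AB}
H=A_i+B_{i,i+1},\qquad i=0,1,2,3 .
\end{equation}

\medskip
{\bf 3. Comparison of the four decompositions.} Take
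\[
x_0=s_0-s_1,\qquad x_2=s_2-s_3,\qquad x_1-x_3=s_0+s_1-s_2-s_3
\]
as coordinates. Define $P\in\Q[a^{\pm1},b^{\pm1},n]$ by
\[
P(x_0,x_2,x_1-x_3)=A_0-A_2=B_{23}-B_{01}.
\]
The middle expression shows that $P(a,b,n)$ is antisymmetric in $a,b$ and even in
$n$. The right one shows that it is even in $a$ and in $b$.

Exchanging $x_1$ and $x_2$ in the first equality and using (\ref{AB}) we get
\[
B_{12}-B_{01}=A_0-A_1=P(s_0-s_1,\ s_1-s_2,\ s_0+s_2-2s_3).
\]
Sum this over the cyclic permutations of $s_0,s_1,s_2$. The left sides cancel.
With $a=s_0-s_1$, $b=s_1-s_2$, $c=s_2-s_0$ and $n=s_1+s_2-2s_3$ the result is
\[
P(a,b,n+a)+P(b,c,n-c)+P(c,a,n)=0 .
\]
Replace $n$ by $-n$ and subtract. For $Q(a,b,n)=P(a,b,n+a)-P(a,b,n-a)$, which is
odd in $a$, this gives
\[
Q(a,b,n)=-Q(c,b,n)=Q(a+b,b,n).
\]
So $Q$ is independent of $a$, and hence zero. Thus $P$ is periodic in $n$, and
hence independent of $n$.

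Now $A_i-A_j=P(x_i,x_j)$ for all $i\neq j$. Therefore
$P(x_0,x_1)+P(x_1,x_2)+P(x_2,x_0)=0$. Putting $x_2=1$ we get
$P(x_0,x_1)=\kappa(x_0)-\kappa(x_1)$, where $\kappa(x)=P(x,1)$ is even. So
\[
A'=A_i-\kappa(x_i)
\]
does not depend on $i$. It is symmetric in the $x_i$. It is a polynomial, since
its denominator divides both a power of $x_0$ and a power of $x_1$. The
polynomial $H-A'=B+\kappa(x_0)$ is invariant under cyclic shifts and under
$s_0\leftrightarrow s_1$. So it is symmetric in the $s_i$. Taking the components
of degree $d$ we get the required decomposition. Proposition \ref{surj} is
proved. \qed

\section{Injectivity of the map $\delta$}

\begin{proposition}\label{inj}
The map $\delta:\Lambda^3D_1\to D_2\otimes D_1$ is injective.
\end{proposition}

Let $f(x,y,z)\in\Lambda^3D_1$ be homogeneous of degree $d$, with $\delta f=0$.
We may assume that $d$ is even and $d\geq2+4+6=12$.

\medskip
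{\bf 1. Passing to a periodic function.} Let $\mathcal B$ be the space of real
Lipschitz functions $\theta(y,z)$ on $\R^2$ which are even and $1$-periodic in
each variable, and satisfy
\[
\theta(y,z)=-\theta(z,y),\qquad\theta(y,0)=0 .
\]
Let $\|\theta\|$ be the best Lipschitz constant of $\theta$ in one variable,
uniformly in the other. Then $|\theta|\leq\|\theta\|/2$, and $\mathcal B$ is a
Banach space. A Lipschitz function on the square $S=[-\frac12,\frac12]^2$ which
is even in each variable extends periodically with the same constant. So we may
regard elements of $\mathcal B$ as functions on $S$. In this way $f(1,y,z)$ is
an element of $\mathcal B$.

For $\theta\in\mathcal B$ put
\[
\Theta(x;y,z)=x^d\,\theta(y/x,z/x),\qquad\Theta(0;y,z)=0 .
\]
This function is continuous and even in each variable. In $y$ and $z$ it is
antisymmetric and has period $x$. Define
\[
T\theta(y,z)=\Theta(y;z,1)+\Theta(z;1,y),\qquad(y,z)\in S .
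\]
Then $T\theta$ is antisymmetric, even in each variable, and zero at $z=0$. By the
chain rule its Lipschitz constant in $y$ is at most
\[
\sup_S\Bigl(\tfrac d2|y|^{d-1}+(1+|z|)\,|y|^{d-2}+|z|^{d-1}\Bigr)\|\theta\|
=\frac{d+8}{2^d}\,\|\theta\| .
\]
So $T$ is an operator on $\mathcal B$ of norm less than one. Hence there is
$\theta\in\mathcal B$ with
\begin{equation}\label{per}
f(1,y,z)=\theta(y,z)+T\theta(y,z)\qquad\text{on }S .
\end{equation}
It remains to show that $\theta=0$.

\medskip
{\bf 2. The three term relation.}

\begin{lemma}\label{three}
If $a+b+c=0$ then $\theta(a,b)+\theta(b,c)+\theta(c,a)=0$.
\end{lemma}

{\bf Proof.} The function
\[
r(x,y,z)=\Theta(x;y,z)+\Theta(y;z,x)+\Theta(z;x,y)-f(x,y,z)
\]
is alternating, homogeneous, and even in each variable. By (\ref{per}) it
vanishes when $|y|,|z|\leq|x|/2$. Define $\delta r$ by (\ref{delta}). Since
$c\equiv-b$ modulo $a$, we have $\Theta(a;b,z)+\Theta(a;z,c)=0$, and similarly
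after a cyclic permutation of $a,b,c$. As $\delta f=0$, this leaves
\begin{equation}\label{dr}
\delta r(a,b,c;z)=\Theta(z;a,b)+\Theta(z;b,c)+\Theta(z;c,a).
\end{equation}
We prove by induction on the integer $N\geq0$ that

\smallskip
(I$_N$) \ $r$ vanishes at the integer points of $[-N,N]^3$;

(II$_N$) \ $\delta r(a,b,c;N)=0$ for all integers $a,b,c$ with sum zero.
\smallskip

\noindent Both are clear for $N=0$. Let $N>0$.

For (I$_N$) it is enough, by (I$_{N-1}$) and the symmetries of $r$, to treat
$r(N,y,z)$ with $0\leq y,z<N$. If $y>0$, apply (II$_z$) to
$(a,b,c)=(N,-y,y-N)$:
\[
r(N,y,z)+r(y,N-y,z)-r(N,N-y,z)=0 .
\]
The middle term vanishes by (I$_{N-1}$). So we may replace $y$ by $N-y$. In the
same way we may replace a positive $z$ by $N-z$. Thus we may assume that
$y,z\leq N/2$, and then $r(N,y,z)=0$.

For (II$_N$), notice that by (\ref{dr}) the value $\delta r(a,b,c;N)$ depends only
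on $a$ and $b$ modulo $N$. Choose $|a|,|b|\leq N/2$. Then $|c|\leq N$, and the
value is zero by (I$_N$).

By (\ref{dr}) and (II$_N$) the lemma holds at the rational points. By continuity
it holds everywhere. \qed

{\bf 3. Fourier coefficients.} In view of the symmetries of $\theta$, Lemma
\ref{three} says that
\[
\theta(y,z)=\theta(y+z,z)+\theta(y,y+z).
\]
The Fourier coefficients $\hat\theta(j,k)$ are even in $j$ and in $k$. Comparing
the coefficients at $(j,-k)$ we get
\[
\hat\theta(j,k)=\hat\theta(j,j+k)+\hat\theta(j+k,k).
\]
For $j,k\geq1$ put $e(j,k)=jk\,|\hat\theta(j,k)|^2$. Since
$\frac1{jk}=\frac1{j(j+k)}+\frac1{(j+k)k}$, the Cauchy--Schwarz inequality gives
\[
e(j,k)\leq e(j,j+k)+e(j+k,k).
\]
Iterate this $N$ times. The $2^N$ pairs which appear on the right are distinct,
because each pair determines its predecessor: subtract the smaller entry from the
larger. The entries of each of these pairs have sum greater than $N$. So
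\[
e(j,k)\leq\sum_{j'+k'>N}e(j',k').
\]
The gradient of $\theta$ is bounded, so
$\sum(j^2+k^2)|\hat\theta(j,k)|^2<\infty$ by Parseval's identity. Hence the right
side tends to zero, and $\hat\theta(j,k)=0$ whenever $jk\neq0$.

Thus $\theta$ is the sum of a function of $y$ and a function of $z$. It vanishes
on both axes, so $\theta=0$. By (\ref{per}) the polynomial $f(1,y,z)$ vanishes on
$S$, so $f=0$. Proposition \ref{inj} is proved. \qed

\section{Proofs of the theorems from section 2}

{\bf 1. Proof of Theorem \ref{main}.} The map $\xi$ takes the brackets (\ref{br})
to commutators of derivations. So part a) follows from Propositions \ref{galois}
and \ref{surj}. The complex (\ref{cx}) is exact at its two ends by Propositions
\ref{surj} and \ref{inj}. Its Euler characteristic is zero by Proposition
\ref{dim}, so it is exact in the middle too. This proves b).

The parity statement in c) is contained in Proposition \ref{galois}. Let
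$w=2k+m$. By Proposition \ref{dim}, the dimension for $m=2$ is $[k/3]$. For $m=3$
it is zero if $k=0$. If $k\geq1$ it is $[(k+2)^2/4]$ minus twice the integer
nearest to $(k+3)^2/12$. This number equals $0,0,0,1,2,2$ for $k=1,\dots,6$, and
it grows by $k+3$ when $k$ is replaced by $k+6$. The same is true of
$[(4k^2-1)/48]$. \qed

{\bf 2. Proof of Corollary \ref{cor}.} This is a change of notation. We first
check that for $m=2,3$ every solution of (\ref{sh}) is even. Let $h$ be an odd
solution. Composing the two reversals in the proof of Lemma \ref{sym}, we see
that a cyclic shift acts on $h$ by $-1$. For $m=2$ the shift has order three, so
$h=0$. For $m=3$ write $[ijkn]$ for $h\langle u_i,u_j,u_k,u_n\rangle$, and add the
relations
\[
[0123]+[0213]+[0231]=0,\qquad[1023]+[1203]+[1230]=0 .
\]
Four terms cancel, and $[1203]=[0312]=[0213]$. So again $h=0$.

Let $\widehat D=D\oplus\Q\cdot1$, where the constant $1$ has depth one and is
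central. The group $GL_m(\Z)$ acts simply transitively on the extended bases. So
an equivariant map $M^1_{(m)}\to S^d(L_m\otimes\Q)$ has the form
\[
\langle v_0,\dots,v_m\rangle\longmapsto h\langle v_0,\dots,v_m\rangle
\]
for a unique polynomial $h$ of degree $d$. The defining relations say exactly
that $h\in\widehat D_m$. Likewise the equivariant maps from $M^k_{(m)}$ form the
depth $m$, degree $d$ part of $\Lambda^k\widehat D$. Under these identifications
the transpose of (\ref{mod}) is minus the bracket (\ref{br}).

Dualizing and applying Theorem \ref{main}a), we get the corollary with $V_m$
dual to $L_m\otimes\Q$. The choice $V_m=L_m\otimes\Q$ gives an isomorphic
complex. Indeed, passing to dual bases exchanges the two families (\ref{sh}), as
in s.~4.3, and changes only the sign of (\ref{mod}). \qed

{\bf Remark.} For $m=2$ one may extend the modular complex by the cusps, that is,
by the primitive vectors up to sign. An equivariant map from the cusps to
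$S^d(L_2\otimes\Q)$ is a multiple of $v\mapsto v^d$. Its coboundary spans the
degree $d$ part of $D_1\wedge1\subset\Lambda^2\widehat D_1$. So the truncation of
the extended complex corresponds to $\G$ in place of $\widehat\G$. This is
Theorem 2.5 of [G2].

\medskip
{\bf 3. Proof of Theorem \ref{level}.} For a function $h$ let $\xi(h)$ be the
derivation
\[
Y\mapsto0,\qquad X_t\mapsto
\Bigl[\sum_{t_1,\dots,t_m}h(t:t_1:\dots:t_m)X_{t_1}\cdots X_{t_m},\ X_t\Bigr].
\]
This map is injective on $D_m(\mu_p)$. Expanding commutators by the Leibniz rule
again gives (\ref{br}), and the proof of Lemma \ref{sym} is unchanged. We extend
scalars to $\mathbb C$ and replace (\ref{gen}) by the Fourier transform
$H(x)=\lambda(\zeta_p^{\sum x_it_i})$.

\smallskip
\emph{Surjectivity.} In s.~5.1 the function $H$ is odd in each of $x_0,x_2$ and
has period $x_0$ in $x_2$. So it is zero, as before.

In s.~5.2 we get (\ref{hex}), and hence an affine action of $\Gamma$ on the
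functions on each plane $\Pi_v=\{x_0=v\}$, $v\neq0$. The product of the
half-turns $\rho\beta$ and $(\beta\alpha)^3$ translates $(x_1,x_2,x_3)$ by
$\pm(v,0,-v)$. Conjugating by $\alpha$, we see that the lattice $\Z^2$ is
transitive on $\Pi_v$. The sublattice $p\Z^2$ fixes $\Pi_v$ pointwise. So its
elements act by $F\mapsto F+c(\tau)$, where
$c(\gamma\tau\gamma^{-1})=\gamma c(\tau)$. Taking for $\gamma$ a translation shows
that $c(\tau)$ is constant. Taking a half-turn then gives $c(\tau)=-c(\tau)$. Thus
the action factors through a finite group, and has a fixed point $A$. We choose
these fixed points compatibly for $v$ and $-v$, so that $A$ is even.

In s.~5.3 the function $P(a,b,n)$ is defined for $a,b\neq0$. The identity
$Q(a,b,n)=Q(a+b,b,n)$ holds when also $a+b\neq0$. Running through
$a=b,2b,\dots,(p-2)b$ we again get $Q=0$, so $P$ is independent of $n$. Put
$A'=A_i-\kappa(x_i)$ for any $i$ with $x_i\neq0$, and $A'(0)=0$. Then $H-A'$ is
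invariant under $s_0\leftrightarrow s_1$: as before where $x_0\neq0$, and
trivially where $x_0=0$. This completes the proof of surjectivity.

\smallskip
\emph{Dimensions.} An even alternating function of $u_0,u_1,u_2$ vanishes unless
the $u_i$ are distinct and nonzero. There are $(p-1)(p-5)$ such triples with sum
zero, and $\{\pm1\}\times S_3$ acts freely on them. This gives $\dim D_2(\mu_p)$.

Put $k=(p+1)/2$. In the coordinates (\ref{coord}), the group $K$ has
$k^2(k+1)/2$ orbits on $\F_p^3$. Each of $W$ and $W'$ has $k(k+1)(k+2)/6$ orbits.
A function $H$ which is symmetric both in the $x_i$ and in the $s_i$ is constant
on each $\Pi_v$ with $v\neq0$, and hence, by symmetry, constant off the origin.
So the cokernel of (\ref{av}) has dimension two, and
\[
\dim D_3(\mu_p)=\frac{k^2(k+1)}2-\frac{k(k+1)(k+2)}3+2=\frac{(p-3)(p^2-25)}{48}.
\]
This proves a).

\smallskip
\emph{Parts b) and c).} Here (A) is replaced by two known facts about depth one.
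First, $\G_{1,1}(\mu_p)=\xi(D_1(\mu_p))\otimes\Q_l$. This is Kummer theory for the
multiplicatively independent numbers $1-\zeta_p^a$, $0<a<p/2$. Second, the
generators have linearly independent depth one terms [DG, Th\'eor\`eme 6.8], so
that $\G_{2,2}(\mu_p)$ is spanned by commutators of elements of weight one. Part
b) now follows from a).

Part c) is proved as in s.~7.2, with the functions on ${\rm Hom}(L_m,\F_p)$ in
place of $S^d(L_m\otimes\Q)$. The origin contributes nothing when $m>1$. The other
points form a single orbit of $GL_m(\Z)$, with stabilizer $\Gamma_1(m;p)$. \qed

\bigskip
\noindent{\bf REFERENCES}
\begin{itemize}
\item[{[BW]}] Borel A., Wallach N.: {\it Continuous cohomology, discrete
subgroups, and representations of reductive groups}. Second edition, AMS, 2000.
\item[{[Br1]}] Brown F.: {\it Depth-graded motivic multiple zeta values}.
Compos. Math. 157 (2021); arXiv:1301.3053.
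\item[{[Br2]}] Brown F.: {\it Zeta elements in depth 3 and the fundamental Lie
algebra of a punctured elliptic curve}. arXiv:1504.04737.
\item[{[D]}] Deligne P.: {\it Le groupe fondamental de la droite projective
moins trois points}. In: Galois groups over $\Q$, MSRI Publ. 16 (1989).
\item[{[DG]}] Deligne P., Goncharov A.B.: {\it Groupes fondamentaux motiviques
de Tate mixte}. Ann. Sci. \'Ecole Norm. Sup. (4) 38 (2005), 1--56.
\item[{[Dr]}] Drinfeld V.G.: {\it On quasitriangular quasi-Hopf algebras and a
group closely connected with ${\rm Gal}(\overline\Q/\Q)$}. Leningrad Math. J. 2
(1991), 829--860.
\item[{[F]}] Fukuhara S.: {\it Modular forms, generalized Dedekind symbols and
period polynomials}. Math. Ann. 310 (1998), 83--101.
\item[{[G1]}] Goncharov A.B.: {\it Multiple polylogarithms, cyclotomy and
modular complexes}. Math. Res. Lett. 5 (1998), 497--516.
\item[{[G2]}] Goncharov A.B.: {\it The dihedral Lie algebras and Galois
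symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$}. Duke Math. J.
110 (2001), 397--487; arXiv:math/0009121.
\item[{[HM]}] Hain R., Matsumoto M.: {\it Weighted completion of Galois groups
and Galois actions on the fundamental group of $\mathbb P^1-\{0,1,\infty\}$}.
Compos. Math. 139 (2003), 119--167.
\item[{[IKZ]}] Ihara K., Kaneko M., Zagier D.: {\it Derivation and double shuffle
relations for multiple zeta values}. Compos. Math. 142 (2006), 307--338.
\item[{[IO]}] Ihara K., Ochiai H.: {\it Symmetry on linear relations for multiple
zeta values}. Nagoya Math. J. 189 (2008), 49--62.
\item[{[Ih1]}] Ihara Y.: {\it Profinite braid groups, Galois representations and
complex multiplications}. Ann. of Math. 123 (1986), 43--106.
\item[{[Ih2]}] Ihara Y.: {\it Braids, Galois groups, and some arithmetic
functions}. Proc. Int. Congress of Mathematicians (Kyoto, 1990), 99--120.
\item[{[Ih3]}] Ihara Y.: {\it Some arithmetic aspects of Galois actions in the
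pro-$p$ fundamental group of $\mathbb P^1-\{0,1,\infty\}$}. Proc. Sympos. Pure
Math. 70 (2002), 247--273.
\item[{[MT]}] Ma D., Tasaka K.: {\it Relationships between multiple zeta values
of depths 2 and 3 and period polynomials}. arXiv:1707.08178.
\item[{[So1]}] Soul\'e C.: {\it The cohomology of $SL_3(\Z)$}. Topology 17
(1978), 1--22.
\item[{[So2]}] Soul\'e C.: {\it On higher $p$-adic regulators}. Lecture Notes in
Math. 854 (1981), 372--401.
\end{itemize}

\end{document}
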